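\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newcommand{\APSA}{\textbf{(APSA)}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\norm}[1]{\|{#1}\|}

\numberwithin{equation}{section}
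\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Arithmetic purity for affine quadrics]{Commutators, rotations, and arithmetic purity of strong approximation for affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a non-degenerate quadratic form in $n\geq 4$ variables over a number field $k$, isotropic at a place $v_0$, and let $m\in k^\times$. Cao, Huang and Zhang proved that the quadric $q=m$ still satisfies strong approximation off $v_0$ after a closed subset of codimension at least two is removed. We deduce their theorem from the classical, qualitative strong approximation theorems by a short elementary argument. No spectral gap, equidistribution theorem or combinatorial sieve is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

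\section{Introduction}

A variety $X$ over a number field $k$ satisfies \emph{strong approximation off} a place $v_0$ when $X(k)$ is dense in $X(\RA_k^{v_0})$, the space of adelic points with the $v_0$-component omitted. Wittenberg \cite[Question 2.11]{Wit} asked whether this property survives the removal of a closed subset of codimension two. The difficulty is that a single rational point must then avoid this subset modulo infinitely many primes.

\begin{definition}[cf.\ \cite{CLX,CH1}]
The variety $X$ has \emph{arithmetic purity of strong approximation off $v_0$}, written \APSA\ off $v_0$, if $X\setminus Z$ satisfies strong approximation off $v_0$ for every closed subset $Z\subset X$ of codimension at least two.
\end{definition}

From now on $q$ is a non-degenerate quadratic form over $k$ in $n$ variables, $m\in k^\times$, and $X$ is the affine quadric
\[
(q=m)\subset\BA^n_k .
\]
As in \cite{CHZ}, we assume that $X(k)\neq\varnothing$.

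Cao--Liang--Xu \cite{CLX} established \APSA\ for quasi-split semisimple simply connected groups. Cao--Huang \cite[Theorem 1.6]{CH1} treated affine quadrics off the set of all archimedean places. The case of an arbitrary single place is the following theorem of Cao--Huang--Zhang, of which we give a new proof.

\begin{theorem}[\cite{CHZ} Theorem 1.2]\label{thm:main}
Let $n\geq 4$, and let $v_0$ be any place of $k$ such that $q$ is isotropic over $k_{v_0}$. Then $X$ satisfies \APSA\ off $v_0$.
\end{theorem}

The only earlier proof known to us is that of \cite{CHZ}. It starts from the decay of automorphic matrix coefficients and derives the equidistribution of $S$-integral points in congruence classes, with a power-saving error term. A Siegel--Weil formula, volume asymptotics and Brun's sieve then produce almost-prime values of a polynomial. These give \APSA\ for three-dimensional groups, and fibration theorems from \cite{CH1,CLX} carry the result to spin groups and finally to $X$.

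Apart from textbook algebra, geometry and number theory, the proof below uses only the following classical statement.

\begin{theorem}[Eichler, Kneser, Platonov]\label{thm:classical}
Let $n\geq4$ and let $q$ be isotropic over $k_{v_0}$. Then both $X$ and $\Spin(q)$ satisfy strong approximation off $v_0$.
\end{theorem}

For $X$, see \cite[Proposition 3.2]{CTX}. For $\Spin(q)$, see \cite[Theorem 7.12]{PR}, which requires every $k$-simple factor to be non-compact at $v_0$. This holds because $\Spin(q)$ is isotropic at $v_0$ and is either $k$-simple or a product of two isomorphic $k$-simple groups.

Our argument produces points without counting them. It does not reprove the separate counting theorems of \cite{CHZ} on the Hardy--Littlewood property and the geometric sieve.

\subsection*{Method of proof and organisation of the article}
A linear section reduces the theorem to $n=4$. In general coordinates we then have $q=q_1(\by)+q_2(\bz)$ with $q_1,q_2$ binary, and $Z$ lies in a locus $f_1(\by)=f_2(\bz)=0$ with $f_1(0)=f_2(0)=1$. It suffices to make $f_1(\by)$ and $f_2(\bz)$ coprime. To do so we take one integral point $(\by,\bz)$ of $X$ and rotate $\by$ and $\bz$ independently at random.

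There are too few integral rotations for this purpose, so we allow denominators at some auxiliary primes, with exponents up to $N$. Using enough primes, we get more than $N^{13}$ rotations, up to a constant factor, and they are well spread modulo the other primes (\S\ref{se:tori}). The rotated point is still integral if $\by$ and $\bz$ are divisible by the respective denominators. Such a starting point exists with logarithmic height $O(N^{12})$ (\S\ref{se:effective}), so a non-zero value of $f_1$ has only $O(N^{12})$ prime factors. A union bound finishes the proof (\S\ref{se:APSA}).

Several ideas are borrowed. Moving a point along a torus orbit to avoid $Z$ comes from \cite[\S4]{CH1} and \cite[\S4]{CHZ}. There the torus elements are integral, and the sieve is needed to keep the number of prime factors bounded. Section \ref{se:effective} is the Solovay--Kitaev commutator argument \cite{Kit,DN}, which was used for $p$-adic groups in \cite{GS,Din}. The sets of rotations are model sets in the sense of Meyer \cite{Mey}, and the count of primes admitting a short multiplicative relation is the one in \cite{Mat,GM}. Treating small and large primes separately follows Ekedahl \cite{Eke}. Passing a subvariety through a rational point in order to secure local points is a familiar device; compare \cite[Lemma 3.1]{Zha}. What appears to be new is the use of non-integral rotations, with the Solovay--Kitaev bound controlling the cost of their denominators.

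\subsection*{Notation}
Let $\infty_k$ be the set of archimedean places. The absolute value $|\cdot|_v$ extends the usual real or $p$-adic one of $\BQ$. We write $\norm{\cdot}_v$ for the sup norm on vectors over $k_v$ and for the associated operator norm on matrices. For finite $v$, the valuation ring is $\CO_v$ and the residue field is $\BF_v$. For a finite set $S$ of places and a variety $Y$, put $Y_S:=\prod_{v\in S}Y(k_v)$.

If $S\supset\infty_k$, then $\CO_S$ is the ring of $S$-integers. The symbols $X(\CO_S)$ and $X(\CO_v)$ denote the sets of points with coordinates in these rings. By the product formula,
\begin{equation}\label{eq:omega}
\#\{v\notin S: v\mid b\}\ll_k\sum_{v\in S}\log^+|b|_v\qquad(0\neq b\in\CO_S),
\end{equation}
where $\log^+t:=\log\max(1,t)$.

\section{Effective approximation by $S$-integral points}\label{se:effective}

In this section we show that Theorem \ref{thm:classical} implies a weak effective form of itself. It is important that the exponent $12$ below does not depend on $\Sigma$.

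\begin{theorem}\label{thm:effective}
Let $n=4$ and let $q$ be isotropic over $k_{v_0}$. Let $\Sigma$ be a non-empty finite set of places with $v_0\notin\Sigma$ and $\infty_k\subset\Sigma\cup\{v_0\}$, such that $X(\CO_v)\neq\varnothing$ for all $v\notin\Sigma\cup\{v_0\}$. Let $\bxi=(\bxi_v)\in X_\Sigma$. Then for every $N\geq1$ there is $\bx\in X(\CO_{\Sigma\cup\{v_0\}})$ with
\[
\norm{\bx-\bxi_v}_v\leq e^{-N}\quad(v\in\Sigma),\qquad \log^+\norm{\bx}_{v_0}\ll N^{12},
\]
the implied constant being independent of $N$.
\end{theorem}

\subsection{A commutator lemma}
Let $G:=\SO(q)\subset\GL_4$, with Lie algebra $\frakg$, and put
\[
\Gamma:=G(k)\cap\GL_4(\CO_{\Sigma\cup\{v_0\}}),\qquad \norm{\cdot}:=\max_{v\in\Sigma}\norm{\cdot}_v .
\]
By Theorem \ref{thm:classical}, the closure of $\Gamma$ in $G_\Sigma$ contains the image of $\Spin(q)_\Sigma$, which is an open subgroup. Fix a compact neighbourhood $\CK$ of $1$ in $G_\Sigma$ contained in this closure. The length function
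\[
\lambda(\gamma):=\log\max\left(\norm{\gamma}_{v_0},\norm{\gamma^{-1}}_{v_0}\right)\qquad(\gamma\in\Gamma)
\]
is non-negative, subadditive and invariant under inversion. For $\delta>0$, let $H(\delta)$ be the least integer such that for every $g\in\CK$ there is $\gamma\in\Gamma$ with $\norm{\gamma-g}\leq\delta$ and $\lambda(\gamma)\leq H(\delta)$. It exists because $\CK$ is compact.

\begin{lemma}\label{le:commutator}
There is $0<\delta_0<1$ such that $H(\delta^{4/3})\leq25H(\delta)$ for all $0<\delta\leq\delta_0$.
\end{lemma}

\begin{proof}
Let $g\in\CK$ and let $\delta$ be small. All error terms refer to $\norm{\cdot}$ and are uniform in $g$ and $\delta$. Choose $\gamma_0\in\Gamma$ of length at most $H(\delta)$ with $\norm{\gamma_0-g}\leq\delta$. Then $u:=g\gamma_0^{-1}=1+O(\delta)$. Since $u^{-1}$ is the adjoint of $u$ with respect to $q$, the matrix $E:=\frac12(u-u^{-1})$ lies in $\frakg_\Sigma$. We have $E=O(\delta)$ and
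\[
u=1+E+\tfrac12(u-1)^2u^{-1}=1+E+O(\delta^2).
\]

The Lie algebra $\frakg$ is semisimple of dimension six, so it has a $k$-basis consisting of brackets $[A_j^0,B_j^0]$, $1\leq j\leq 6$. Let $c_j\in\prod_{v\in\Sigma}k_v$ be the coordinates of $E$ in this basis, and pick $t\in\prod_{v\in\Sigma}k_v$ with $|t|_v\asymp\delta^{1/2}$ for all $v\in\Sigma$. With $A_j:=tA_j^0$ and $B_j:=c_jt^{-1}B_j^0$ we get
\[
E=\sum_{j=1}^6[A_j,B_j],\qquad A_j,B_j=O(\delta^{1/2}).
\]
For small $\delta$, the elements $\exp A_j$ and $\exp B_j$ are defined and lie in $\CK$. Approximating them gives $\alpha_j,\beta_j\in\Gamma$ of length at most $H(\delta)$ with
\[
\alpha_j=1+A_j+O(\delta),\qquad\beta_j=1+B_j+O(\delta).
\]
As $\alpha_j\beta_j-\beta_j\alpha_j=[\alpha_j-1,\beta_j-1]$, it follows that
\[
\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1}=1+[\alpha_j-1,\beta_j-1]\,\alpha_j^{-1}\beta_j^{-1}=1+[A_j,B_j]+O(\delta^{3/2}).
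\]
The product of these six commutators is therefore $u+O(\delta^{3/2})$. Multiplying it on the right by $\gamma_0$, we obtain $\gamma\in\Gamma$ of length at most $25H(\delta)$ with $\gamma=g+O(\delta^{3/2})$. The error is at most $\delta^{4/3}$ once $\delta$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:effective}}
Iterating Lemma \ref{le:commutator} gives $H(\delta_0^{(4/3)^j})\leq25^jH(\delta_0)$ for all $j\geq0$. Since $25<(4/3)^{12}$ and $H$ is non-increasing, we obtain $H(e^{-N})\ll N^{12}$ for $N\geq1$.

The variety $X$ is homogeneous under $G$, so $\CK^{-1}\bxi$ is a neighbourhood of $\bxi$ in $X_\Sigma$ by the implicit function theorem. By Theorem \ref{thm:classical} it contains a point $\bx_0\in X(\CO_{\Sigma\cup\{v_0\}})$, which we fix. Write $\bxi=g\bx_0$ with $g\in\CK$. There is $\gamma\in\Gamma$ with $\norm{\gamma-g}\leq e^{-N}/\norm{\bx_0}$ and $\lambda(\gamma)\ll N^{12}$. The point $\bx:=\gamma\bx_0$ has the required properties. \qed

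\section{Rotations of a plane in residue classes}\label{se:tori}

In this section we construct the sets from which the random rotations are drawn. No isotropy assumption is needed here.

\begin{theorem}\label{thm:tori}
Let $S\supset\infty_k$ be a finite set of places and let $Q=ay_1^2+by_2^2$, where $2,a,b\in\CO_S^\times$. Let $T:=\SO(Q)\subset\GL_2$, and let $\Phi$ be a compact neighbourhood of $1$ in $T_S$. Then there exist
\begin{itemize}
\item a finite set $D$ of places outside $S$, which may be chosen disjoint from any given finite set,
\item a constant $C\geq1$ and positive numbers $(\mu_v)_{v\notin S\cup D}$ with $\sum_v\mu_v^2<\infty$,
\item finite sets $\CA(N)\subset T(\CO_{S\cup D})\cap\Phi$ for $N\geq1$,
\end{itemize}
such that the following hold for all $N\geq1$.
\begin{enumerate}
\item $\#\CA(N)\geq N^{13}/C$.
\item $\norm{\tau}_v\leq e^{CN}$ for all $\tau\in\CA(N)$ and $v\in D$.
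\item For $v\notin S\cup D$, the proportion of elements of $\CA(N)$ in any one residue class modulo $v$ is at most $\max(\mu_v,CN^{-13})$.
\end{enumerate}
\end{theorem}

\subsection{The sets $\CA(N)$}
Put
\[
s:=\#S,\qquad r:=2s+13,\qquad\rho:=r-s=s+13 .
\]
Let $K:=k[\theta]/(\theta^2+b/a)$, which is a quadratic field extension of $k$ or is $k\times k$. Then $Q=a\operatorname{N}_{K/k}(y_1+y_2\theta)$, and $T(k)$ is the group of elements of norm one in $K$, acting by multiplication. The integral closure of $\CO_S$ in $K$ is $\CO_S[\theta]$.

Infinitely many places of $k$ split in $K$. Let $D=\{v_1,\dots,v_r\}$ consist of any $r$ of them outside $S$. For each $j$ choose a prime of $K$ above $v_j$ and a generator $\pi_j$ of some positive power of it, and set $u_j:=\pi_j/\overline{\pi}_j\in T(\CO_{S\cup D})$. The valuations at the chosen primes show that $u_1,\dots,u_r$ are multiplicatively independent. Let $\Lambda\cong\BZ^r$ be the group they generate. For $\tau=\prod_j u_j^{e_j}\in\Lambda$ put $|\tau|:=\max_j|e_j|$. Operator norms are submultiplicative, so
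\begin{equation}\label{eq:size}
\log^+\norm{\tau}_v\ll|\tau|\qquad(\tau\in\Lambda,\ v\in S\cup D).
\end{equation}
In this section implied constants depend only on $k,Q,S,\Phi$ and the $u_j$. For real $M>0$ define
\[
\CA(M):=\{\tau\in\Lambda\cap\Phi:|\tau|\leq M\}.
\]

\begin{lemma}\label{le:doubling}
For all $M>0$ we have $\#\CA(M)\gg M^\rho$ and $\#(\CA(M)\cdot\CA(M))\ll\#\CA(M)$.
\end{lemma}

\begin{proof}
Fix an open neighbourhood $\Phi_0$ of $1$ in $T_S$ with $\Phi_0\Phi_0^{-1}\subset\Phi$. By a \emph{cell} we mean the set of all $\tau\in\Lambda$ that lie in a given translate of $\Phi_0$ and whose exponent vector lies in a given translate of $[0,M]^r$. Division by any one of its elements maps a cell into $\CA(M)$. Hence a cell has at most $\#\CA(M)$ elements.

The set $\CA(M)\cdot\CA(M)$ lies in the compact set $\Phi\cdot\Phi$ and has exponent vectors in $[-2M,2M]^r$. It is thus covered by $O(1)$ cells, which proves the second bound.

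For the first bound we may assume $M\geq1$, since $1\in\CA(M)$. Each $T(k_v)$ is compact or isomorphic to $k_v^\times$, so taking logarithms of absolute values gives a proper continuous homomorphism $T_S\to\BR^s$. There are at least $M^r$ elements of $\Lambda$ with exponent vector in $[0,M]^r$, and their images lie in a ball of radius $O(M)$. These elements are therefore covered by $O(M^s)$ translates of a fixed compact subset of $T_S$, and hence by $O(M^s)$ cells. So $\#\CA(M)\gg M^{r-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tori}}
For $C$ large, (1) follows from Lemma \ref{le:doubling} and (2) from \eqref{eq:size}. For $v\notin S\cup D$, let
\[
d_v:=\min\{|\tau|:\tau\in\Lambda,\ \tau\neq1,\ \tau\equiv1\bmod v\}.
\]
An element $\tau\neq1$ of $\Lambda$ is congruent to $1$ modulo only $O(|\tau|)$ places. This follows from \eqref{eq:size} and \eqref{eq:omega}, applied to a non-zero entry of $\tau-1$. Since $2\rho-1>r$, we get
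\begin{equation}\label{eq:converge}
\sum_{v\notin S\cup D}d_v^{-2\rho}\ll\sum_{\tau\in\Lambda,\ \tau\neq1}|\tau|^{1-2\rho}<\infty .
\end{equation}

Now let $R\subset\CA(N)$ lie in a single residue class modulo $v$, and put $M:=\min(N,d_v/3)$. Distinct elements of $\CA(M)$ are incongruent modulo $v$, because $2M<d_v$. So the multiplication map $R\times\CA(M)\to\CA(N)\cdot\CA(N)$ is injective. By Lemma \ref{le:doubling},
\[
\frac{\#R}{\#\CA(N)}\ll\frac1{\#\CA(M)}\ll M^{-\rho}\ll\max\left(d_v^{-\rho},N^{-13}\right),
\]
uniformly in $v$ and $N$. This gives (3) with $\mu_v:=Cd_v^{-\rho}$ and $C$ large. The series $\sum_v\mu_v^2$ converges by \eqref{eq:converge}. \qed

\section{Coprime values and \APSA}\label{se:APSA}

We now combine the two preceding sections to prove the following statement, from which Theorem \ref{thm:main} follows by general position arguments.

\begin{theorem}\label{thm:coprime}
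Let $q=q_1(\by)+q_2(\bz)$ be isotropic over $k_{v_0}$, where $q_1,q_2$ are non-degenerate diagonal binary forms. Let $f_1\in k[\by]$ and $f_2\in k[\bz]$ satisfy:
\begin{center}
$(*)$\quad $f_i(0)=1$, and the homogeneous part of top degree of $f_i$ is coprime to $q_i$.
\end{center}
Then for every sufficiently large finite set of places $S\supset\infty_k\cup\{v_0\}$ and every non-empty open subset $W\subset X_{S\setminus\{v_0\}}$, there is $(\by,\bz)\in X(\CO_S)\cap W$ such that no place outside $S$ divides both $f_1(\by)$ and $f_2(\bz)$.
\end{theorem}

\subsection{Consequence on \APSA\ for affine quadrics}

\begin{lemma}\label{le:coordinates}
Let $n=4$ and let $Z\subset X$ be closed of dimension at most one. Then there are linear coordinates $(\by,\bz)$ on $k^4$ in which $q=q_1(\by)+q_2(\bz)$ is diagonal, and polynomials $f_1(\by),f_2(\bz)$ that vanish on $Z$ and satisfy $(*)$.
\end{lemma}

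\begin{proof}
Start with any diagonal coordinates. Let $\overline Z$ be the closure of $Z$ in $\BP^4$, with homogeneous coordinates $[w:\by:\bz]$. Its intersection $Z_\infty$ with $(w=0)$ is a finite subset of the quadric surface $(w=q=0)$. Let $Y\subset X$ be the union of the two conics cut out by $\by=0$ and by $\bz=0$.

Over $\bar k$, the connected six-dimensional group $\SO(q)$ acts transitively on $X$ with three-dimensional stabilisers. The elements $g$ with $gZ\cap Y\neq\varnothing$ thus form a set of dimension at most $1+1+3=5$. The group also acts transitively on $(w=q=0)$, where $q_1=-q_2$ does not vanish identically. So a general $g$ moves $Z$ off $Y$ and moves $Z_\infty$ off $(q_1=0)$. The Cayley transform shows that $\SO(q)(k)$ is Zariski dense, so we can take $g$ to be rational. After this change of coordinates, $Z\cap Y=\varnothing$, and $q_1,q_2$ have no zero on $Z_\infty$.

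The projection $[w:\by:\bz]\mapsto[w:\by]$ is now defined on all of $\overline Z$. Its image is a closed subset of $\BP^2$ that contains neither $[1:0:0]$ nor either of the two points $w=q_1=0$. Choose a form $F(w,\by)$ over $k$ that vanishes on the image and at none of these three points. Then $f_1(\by):=F(1,\by)/F(1,0)$ vanishes on $Z$. It satisfies $(*)$, since its part of top degree is proportional to $F(0,\by)$. The construction of $f_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:coprime}]
Let $Z\subset X$ be closed with $\dim Z\leq n-3$, and put $U:=X\setminus Z$. If $n=4$, use the coordinates of Lemma \ref{le:coordinates}. For finite $v$, let $\CU(\CO_v)$ be the set of $\bx\in X(\CO_v)$ at which some polynomial over $k\cap\CO_v$ vanishing on $Z$ takes a unit value. It suffices to find a point of $U(k)$ in every non-empty set of the form
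\[
\CW=W\times\prod_{v\notin S}\CU(\CO_v)\subset U(\RA_k^{v_0}),
\]
where $S\supsetneq\infty_k\cup\{v_0\}$ is finite and $W\subset U_{S\setminus\{v_0\}}$ is open. We may enlarge $S$ without changing $\CW$.

If $n=4$, the point given by Theorem \ref{thm:coprime} lies in $\CW$.

Let $n\geq5$. By Theorem \ref{thm:classical} there is $\bx_0\in X(\CO_S)\cap W$. As $\bx_0\notin Z$, the set $S_0$ of places $v\notin S$ with $\bx_0\notin\CU(\CO_v)$ is finite. By the same theorem, there is $\bx_1\in X(k)$ lying in $\CU(\CO_v)$ for all $v\in S_0$. Let $P\subset k^n$ be a two-dimensional subspace containing $\bx_0$ and $\bx_1$.

For $(\be,\be')$ in a dense Zariski open subset of $\BA^{2n}$, the space $V:=P+\langle\be,\be'\rangle$ has dimension four and has the following two properties.
\begin{itemize}
\item The form $q|_V$ is non-degenerate. Indeed, this condition is open, and every plane in a non-degenerate quadratic space of dimension at least four lies in a non-degenerate subspace of dimension four.
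\item We have $\dim(Z\cap V)\leq1$. Indeed, $Z\cap P\subset X\cap P$ has dimension at most one. Containing a given point outside $P$ is a condition of codimension $n-4$ on $V$, so a general $V$ meets $Z\setminus P$ in dimension at most $(n-3)-(n-4)=1$.
\end{itemize}
The pairs $(\be,\be')$ spanning a hyperbolic plane over $k_{v_0}$ form a non-empty open subset of $k_{v_0}^{2n}$. We can therefore choose a $k$-rational pair for which both properties hold and $q|_V$ is isotropic over $k_{v_0}$.

By the case $n=4$, the variety $U':=U\cap V$ satisfies strong approximation off $v_0$. The open subset $\CW\cap U'(\RA_k^{v_0})$ of $U'(\RA_k^{v_0})$ is non-empty, as it contains the adelic point equal to $\bx_1$ on $S_0$ and to $\bx_0$ elsewhere. Hence it contains a rational point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coprime}}
Take $S$ so large that $f_1,f_2$ have coefficients in $\CO_S$ and that the following are $S$-units: $2$, $m$, the four coefficients of $q$, and for $i=1,2$ the resultant of $q_i$ with the part of top degree of $f_i$. Put $T_i:=\SO(q_i)$ and $L:=2\max(\deg f_1,\deg f_2)$. The group $T_1\times T_2$ acts on $X$.

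\medskip
\noindent\textbf{Step I. Zeros on an orbit.}
Let $\BF$ be $k$, or $\BF_v$ with $v\notin S$. We claim that
\begin{equation}\label{eq:bezout}
\#\{\tau\in T_i(\BF):f_i(\tau\be)=0\}\leq L\qquad\text{for every }\be\in\BF^2 .
\end{equation}
For $\be=0$ the set is empty, since $f_i(0)=1$. For $\be\neq0$ the map $\tau\mapsto\tau\be$ is injective, because a non-trivial element of $T_i(\BF)$ does not have the eigenvalue $1$. Its image lies on the conic $q_i=q_i(\be)$. By the condition on resultants, this conic and the curve $f_i=0$ have no common point at infinity, and hence no common component. B\'ezout's theorem gives \eqref{eq:bezout}.

\medskip
\noindent\textbf{Step II. Choices independent of $N$.}
Fix $\bxi\in W$. By continuity there are a neighbourhood $W'$ of $\bxi$ and compact neighbourhoods $\Phi_i$ of $1$ in $(T_i)_S$ with $(\Phi_1\times\Phi_2)\cdot W'\subset W$, the components at $v_0$ being ignored. Apply Theorem \ref{thm:tori} to $(q_1,\Phi_1)$ and then to $(q_2,\Phi_2)$. We obtain sets $\CA_1(N),\CA_2(N)$ and \emph{disjoint} sets of places $D_1,D_2$. Taking maxima, we may use the same $C$ and the same $\mu_v$, for $v\notin S\cup D_1\cup D_2$, in both cases.

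Choose a finite set of places $\Sigma\supset(S\setminus\{v_0\})\cup D_1\cup D_2$ with $v_0\notin\Sigma$, so large that
\begin{equation}\label{eq:tail}
L^2\sum_{v\notin\Sigma\cup\{v_0\}}\mu_v^2\leq\frac12 .
\end{equation}
For $v\notin S$, each $q_i$ represents $m$ over $\BF_v$, and hence over $\CO_v$ by Hensel's lemma. So $X(\CO_v)$ contains points of both shapes $(\by_v,0)$ and $(0,\bz_v)$. Extend $\bxi$ to a point of $X_\Sigma$ by choosing $\bxi_v\in X(\CO_v)$ with
\[
\bxi_v=(\by_v,0)\quad\text{for }v\in D_2,\qquad\bxi_v=(0,\bz_v)\quad\text{for }v\in\Sigma\setminus(S\cup D_2).
\]
From now on, implied constants may depend on all these choices, but not on $N$.

\medskip
\noindent\textbf{Step III. The places in $\Sigma$.}
Let $N$ be large. Theorem \ref{thm:effective} provides $\bx=(\by,\bz)\in X(\CO_{\Sigma\cup\{v_0\}})$ with
\[
\norm{\bx-\bxi_v}_v\leq e^{-2CN}\quad(v\in\Sigma),\qquad\log^+\norm{\bx}_{v_0}\ll N^{12}.
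\]
In particular $\bx\in W'$, and $\bx$ is integral outside $S$. For any $\tau_1\in\CA_1(N)$ and $\tau_2\in\CA_2(N)$, consider the point
\[
\bx':=(\tau_1\by,\tau_2\bz)\in X(k)\cap W .
\]

Let $v\in\Sigma\setminus(S\cup D_2)$. Then $\tau_2\bz$ is $v$-integral, and $\norm{\tau_1\by}_v\leq e^{CN}e^{-2CN}<1$ by Theorem \ref{thm:tori}. So $\bx'$ is $v$-integral and $f_1(\tau_1\by)\equiv f_1(0)=1\bmod v$. For $v\in D_2$ we have $v\notin D_1$, and the same argument shows that $\bx'$ is $v$-integral and $f_2(\tau_2\bz)\equiv1\bmod v$. Outside $\Sigma\cup\{v_0\}$, all of $\tau_1,\tau_2,\bx$ are integral.

Thus $\bx'\in X(\CO_S)\cap W$, and no place of $\Sigma\setminus S$ divides both of the $S$-integers
\[
b_1:=f_1(\tau_1\by),\qquad b_2:=f_2(\tau_2\bz).
\]
Since $\tau_1$ lies in the compact set $\Phi_1$, we have $\log^+|b_1|_v\ll N^{12}$ for all $v\in S$. By \eqref{eq:omega},
\begin{equation}\label{eq:few}
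\#\{v\notin S:v\mid b_1\}\ll N^{12}\qquad\text{if }b_1\neq0 .
\end{equation}

\medskip
\noindent\textbf{Step IV. The remaining places.}
Choose $\tau_1\in\CA_1(N)$ and $\tau_2\in\CA_2(N)$ independently and uniformly at random. By \eqref{eq:bezout} and Theorem \ref{thm:tori} (3),
\begin{equation}\label{eq:prob}
\operatorname{Prob}(v\text{ divides }b_i)\leq L\max(\mu_v,CN^{-13})\qquad(v\notin\Sigma\cup\{v_0\},\ i=1,2).
\end{equation}
Call a place $v\notin\Sigma\cup\{v_0\}$ \emph{small} if $\mu_v\geq CN^{-13}$, and \emph{large} otherwise. If some place outside $S$ divides both $b_1$ and $b_2$, then one of the following events occurs.
\begin{enumerate}
\item[(a)] \emph{$b_1=0$.} By \eqref{eq:bezout} over $k$ and Theorem \ref{thm:tori} (1), this has probability at most $LCN^{-13}$.
\item[(b)] \emph{A small place divides $b_1$ and $b_2$.} Since $b_1$ and $b_2$ are independent, \eqref{eq:prob} bounds the contribution of each small $v$ by $L^2\mu_v^2$. By \eqref{eq:tail}, the event has probability at most $1/2$.
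\item[(c)] \emph{$b_1\neq0$, and a large place divides $b_1$ and $b_2$.} For fixed $\tau_1$ with $b_1\neq0$, there are $O(N^{12})$ candidate places by \eqref{eq:few}. Each divides $b_2$ with probability at most $LCN^{-13}$ by \eqref{eq:prob}. So the event has probability $O(N^{-1})$.
\end{enumerate}
The total is at most $\frac12+O(N^{-1})$, which is less than $1$ for large $N$. Some pair $(\tau_1,\tau_2)$ therefore avoids all three events, and the corresponding point $\bx'$ has the required properties. This proves Theorem \ref{thm:coprime}, and with it Theorem \ref{thm:main}. \qed

\end{document}
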